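\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,a4wide,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Periodic bounce orbits at every regular energy]{Periodic bounce orbits at every regular energy and the optimal number of bounce points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mechanical system on a bounded $C^1$ domain in $\R^N$ has a periodic bounce orbit with at most $N+1$ bounce points at every regular energy. The number $N+1$ cannot be lowered in any dimension, even for billiards. We bound the action of the orbit in terms of the inradius, with a constant that is optimal for $N\leq3$ and within a factor $1.29$ of optimal for all $N$.
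\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain with $C^1$ boundary and outer unit normal $\nu$, and let $V$ be the restriction to $\overline\Omega$ of a $C^1$ function. We consider a particle that moves in the potential $V$ and is reflected elastically by $\p\Omega$. As in \cite{BG,AM}, a continuous map $\gamma:\R/\tau\Z\to\overline\Omega$ is called a periodic bounce orbit if the following holds for some finite, possibly empty, set $\B\subset\R/\tau\Z$.
\begin{enumerate}
\item Outside $\B$ the curve $\gamma$ is a $C^2$ solution of
\begin{equation}\label{e:newton}
\gamma''+\nabla V(\gamma)=0.
\end{equation}
\item If $t\in\B$, then $\gamma(t)\in\p\Omega$, the one-sided limits $\gamma'(t^\pm)$ exist, and
\begin{equation}\label{e:reflection}
\gamma'(t^+)=\gamma'(t^-)-2\big\langle\gamma'(t^-),\nu(\gamma(t))\big\rangle\,\nu(\gamma(t))\neq\gamma'(t^-).
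\end{equation}
\end{enumerate}

\begin{Rmk}$ $
\begin{itemize}
\item The bounce points are the points $\gamma(t)$ with $t\in\B$. Unless we speak of distinct bounce points, their number means $|\B|$.
\item The energy of $\gamma$ is the constant $\tfrac12|\gamma'|^2+V(\gamma)$, and its action is $\A(\gamma):=\int_0^\tau|\gamma'|^2dt$.
\item Non-constant periodic bounce orbits for $V\equiv0$ are called periodic billiard trajectories. At energy $\frac12$ their action, period and length coincide.
\end{itemize}
\end{Rmk}

For a bounded set $D\subset\R^N$ let $r(D)$ be the inradius, that is, the supremum of the radii of the balls contained in $D$. Let $w(D)$ be the width of the thinnest slab containing $D$. We put
\[
\lambda_N:=(N+1)\sqrt{2+\tfrac2N},\qquad
\kappa_N:=\begin{cases}\lambda_N&\text{if }N\leq3,\\
2(N+1)-(4-2\sqrt3)\big\lfloor\frac{N+1}3\big\rfloor&\text{if }N\geq4,\end{cases}
\]
and $\ell(D):=\min\{\kappa_N\,r(D),\,2w(D)\}$. Minima and maxima of $V$ are taken over $\overline\Omega$.

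\begin{Thm}\label{thm:main}
Let $E>\min V$ be a regular value, meaning that $\nabla V\neq0$ at every point of $\overline\Omega$ where $V=E$, and let $D_E:=\{q\in\Omega\mid V(q)<E\}$. Then there is a non-constant periodic bounce orbit $\gamma$ of energy $E$ with at most $N+1$ bounce points and
\begin{equation}\label{e:action}
\A(\gamma)\leq\ell(D_E)\sqrt{2(E-\min V)}.
\end{equation}
In particular, for every $E>\max V$ there is such an orbit with period
\begin{equation}\label{e:period}
\tau\leq\frac{\ell(\Omega)}{\sqrt2}\,\frac{(E-\min V)^{1/2}}{E-\max V}.
\end{equation}
\end{Thm}

No transversality between $\{V=E\}$ and $\p\Omega$ is assumed. A period bound for $E\leq\max V$ is given in Remark~\ref{rmk:period}. Our second result provides the lower bounds.

\begin{Thm}\label{thm:sharp}
For all $N\geq2$ and $\eta>0$ there is a smooth domain $\Omega\subset\R^N$, with closure diffeomorphic to a closed ball, in which every periodic billiard trajectory has at least $N+1$ distinct bounce points and length at least $(\lambda_N-\eta)\,r(\Omega)$.
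\end{Thm}

\begin{Cor}\label{cor:main}
Let $c_N$ be the infimum of all $c$ such that every smooth bounded domain $\Omega\subset\R^N$ carries a periodic billiard trajectory of length at most $c\,r(\Omega)$. Then
\[
c_2=3\sqrt3,\qquad c_3=8\sqrt{2/3},\qquad \lambda_N\leq c_N\leq\kappa_N<1.29\,\lambda_N\quad\text{for all }N\geq2.
\]
\end{Cor}

\begin{Rmk}
Orbits with at most $N+1$ bounce points were first obtained, for prescribed period, by Benci-Giannoni \cite{BG}. Albers-Mazzucchelli \cite[Theorem 1.2]{AM} obtained them for smooth data and prescribed energy $E>\max V$, with
\[
\tau\leq C\diam(\Omega)\,\frac{(E-\min V)^{5/2}}{(E-\max V)^3}.
\]
They expected $C^2$ data to be enough. Vocke \cite{Vo} treated magnetic systems at high energy.

For billiards, Viterbo \cite{Vi} introduced the use of symplectic capacities, whose monotonicity gives the length bound $2w(\Omega)$. The bound $2(N+1)r(\Omega)$ is due to Artstein-Avidan and Ostrover \cite{AO} for convex domains and to Irie \cite{Ir1} for all domains. Irie \cite[Theorem 1.4]{Ir2} then extended it to Riemannian metrics. Applied to the Jacobi metric, this gives \eqref{e:action} and \eqref{e:period} for smooth data and $E>\max V$, with $2(N+1)r(\Omega)$ in place of $\ell(\Omega)$. It is the strongest earlier result that we know, and our proof relies on the homological criterion of the same paper. When the region $\{V\leq E\}$ does not reach the wall, the existence of a periodic orbit at a regular energy is classical \cite{Bol,GZ,Be}.

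What is new in Theorem~\ref{thm:main} is thus the range of energies, the $C^1$ regularity, and the constant $\kappa_N$, which is less than $2(N+1)$ for every $N\geq2$.
\end{Rmk}

\begin{Rmk}
Planar tables without two-bounce orbits go back to Bos \cite{Bos}, see also \cite[Figure 6.6]{Ta}. The sharpness of $N+1$ in higher dimensions was suggested in \cite[Remark 1.3]{AM} and was left open in \cite[Remark 1.5]{Ir2}. Theorem~\ref{thm:sharp} settles this question. Our domains generalize the planar examples with three bent arms.
\end{Rmk}

\begin{Rmk}
Critical values must be excluded from Theorem~\ref{thm:main}. Take the unit ball, $V(q)=-|q|^{2N}$ and $E=0$. The angular momentum is conserved, also at bounces. If it vanishes, a non-constant orbit tends to the origin after at most one bounce. Otherwise the orbit lies in a plane, its polar angle is strictly monotone, and the map $z\mapsto z^{N+1}$ sends each smooth arc to a straight segment that misses the origin. The angle therefore changes by less than $\pi/(N+1)$ along each arc, and closing up takes more than $2(N+1)$ bounces.
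\end{Rmk}

\begin{Rmk}
Two questions remain open. We do not know whether $c_N=\lambda_N$ for $N\geq4$. Moreover, although \eqref{e:period} is attained by the shortest billiard trajectory in a round ball, we do not know whether its dependence on the ratio $(E-\min V)/(E-\max V)$ is optimal.
\end{Rmk}

\subsection*{Organization of the article}
In Section~\ref{sec:approx} we approximate the system by Riemannian billiards on smooth subdomains of $D_E$ and show that their trajectories converge to periodic bounce orbits. In Section~\ref{sec:main} we find such trajectories by constructing chains of short loops, which proves Theorem~\ref{thm:main}. Section~\ref{sec:sharp} contains the proofs of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:main}.

\section{The approximation scheme}\label{sec:approx}

We fix $E$ as in Theorem~\ref{thm:main} and set $M:=\sqrt{2(E-\min V)}$. The boundary of $D_E$ may have corners, and the Jacobi metric degenerates along $\{V=E\}$. As in the classical case without walls, we move slightly into the interior.

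Extend $V$ to a compactly supported $C^1$ function on $\R^N$. Choose $h\in C^1(\R^N)$ that is positive on $\Omega$, negative outside $\overline\Omega$, constant near infinity, and satisfies $\nabla h\neq0$ on $\p\Omega$. By mollifying and adding small constants we get smooth functions
\[
h_n\leq h,\qquad V_n\geq V,\qquad h_n\to h\ \text{ and }\ V_n\to V\ \text{ in }C^1.
\]
Fix a closed ball $B_0\subset D_E$ with center $q_0$ and radius $d_0$. There is $m_0>0$ such that $h_n\geq m_0$ and $2(E-V_n)\geq m_0^2$ on $B_0$ for all large $n$.

Let $f_n:=h_n\cdot(E-V_n)$, and let $\delta_n>0$ be regular values of $f_n$ with $\delta_n\to0$. On the set $\{h_n\geq0,\ f_n\geq\delta_n\}$ both factors of $f_n$ are positive. This set is therefore a compact smooth manifold with boundary contained in $D_E$. For large $n$ one of its components contains $B_0$ in its interior. We call this component $Q_n$ and its outer normal $\nu_n=-\nabla f_n/|\nabla f_n|$. We have
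\begin{equation}\label{e:normals}
q_n\in\p Q_n,\quad q_n\to q,\quad V(q)<E\qquad\Longrightarrow\qquad q\in\p\Omega,\quad\nu_n(q_n)\to\nu(q).
\end{equation}
Indeed, $f_n(q_n)\to0$ forces $h(q)=0$, and then $\nabla f_n(q_n)\to(E-V(q))\nabla h(q)$.

We equip $Q_n$ with the Jacobi metric $\rho_n^2|dq|^2$, where $\rho_n:=\sqrt{2(E-V_n)}$. Thus $0<\rho_n\leq M$ on $Q_n$ and $\rho_n\geq m_0$ on $B_0$. A periodic billiard trajectory of such a conformal metric is a non-constant closed broken geodesic whose finitely many corners lie on the boundary and obey \eqref{e:reflection}.

\begin{Prop}\label{prop:limit}
Let $0<A_-<A_+$. Suppose that for all large $n$ the Jacobi metric on $Q_n$ has a periodic billiard trajectory with at most $k$ bounce points and length $A_n\in[A_-,A_+]$. Then there is a non-constant periodic bounce orbit in $\overline\Omega$ of energy $E$, with at most $k$ bounce points, whose action is a limit point of $(A_n)$.
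\end{Prop}

\begin{proof}
By the Maupertuis principle the trajectories can be parametrized as $\tau_n$-periodic curves $\gamma_n:\R\to Q_n$ which, away from the bounce times, satisfy
\begin{equation}\label{e:approx}
\gamma_n''+\nabla V_n(\gamma_n)=0,\qquad|\gamma_n'|^2=2(E-V_n(\gamma_n))\leq M^2.
\end{equation}
Moreover $\int_0^{\tau_n}|\gamma_n'|^2dt=A_n$, and hence $\tau_n\geq A_-/M^2$.

Suppose that $\tau_n\to\infty$ along a subsequence. At least $\lfloor\tau_n\rfloor-k$ of the intervals $(j,j+1)\subset[0,\tau_n]$ with $j\in\Z$ contain no bounce time. On one of them $\int|\gamma_n'|^2dt\leq A_+/(\lfloor\tau_n\rfloor-k)\to0$. By \eqref{e:approx} and the Arzel\`a-Ascoli theorem, a subsequence of these arcs converges in $C^2$, after time shifts, to a constant solution of \eqref{e:newton} in $\overline\Omega$ with energy $E$. This is impossible because $E$ is a regular value.

We may therefore assume that $\tau_n\to\tau\in(0,\infty)$, that $A_n\to A$, and that $\gamma_n$ converges locally uniformly to a $\tau$-periodic curve $\gamma$ in $\overline\Omega$. We may also assume that the number of bounce times in $[0,\tau_n)$ is constant and that each of them converges. The limits determine a set $S\subset\R/\tau\Z$ with $|S|\leq k$. Outside $S$ the convergence is locally $C^2$, so there $\gamma$ solves \eqref{e:newton} with energy $E$. Since $\gamma''$ is bounded, the limits $\gamma'(t^\pm)$ exist for every $t$, and
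\begin{equation}\label{e:speeds}
|\gamma'(t^+)|^2=|\gamma'(t^-)|^2=2(E-V(\gamma(t))).
\end{equation}
Dominated convergence gives $\A(\gamma)=A>0$, so $\gamma$ is not constant.

Let $\B:=\{t\in S\mid\gamma'(t^+)\neq\gamma'(t^-)\}$. Near a point of $S\setminus\B$ the curve $\gamma$ is $C^1$, and hence a $C^2$ solution of \eqref{e:newton}. Now let $t\in\B$. By \eqref{e:speeds} we have $V(\gamma(t))<E$, so $\gamma(t)\in\p\Omega$ by \eqref{e:normals}. Fix a small $s>0$. For large $n$ the velocity $\gamma_n'$ has at most $k$ jumps in $[t-s,t+s]$. Each has size at most $2M$, and by \eqref{e:normals} their directions tend to $-\nu(\gamma(t))$. The component of $\gamma'(t+s)-\gamma'(t-s)$ orthogonal to $\nu(\gamma(t))$ therefore has norm at most $2s\max|\nabla V|$. Letting $s\to0$, we see that $\gamma'(t^+)-\gamma'(t^-)$ is a non-zero multiple of $\nu(\gamma(t))$. Together with \eqref{e:speeds} this is \eqref{e:reflection}.
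\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We fix a large $n$ and write $Q=Q_n$ and $\rho=\rho_n$. We extend $\rho$ to a continuous function $\R^N\to(0,M]$. Let $\Lambda:=H^1(\R/\Z,\R^N)$, and denote the Euclidean length of a loop by $\len$. For $a,\delta>0$ define
\begin{align*}
\Lambda^a&:=\Big\{\gamma\in\Lambda\ \Big|\ \int_0^1\rho(\gamma)^2|\gamma'|^2dt<a^2\Big\},\\
\Out&:=\{\gamma\in\Lambda\mid\gamma\text{ is not contained in }Q\},\\
\Lambda_\delta(Q)&:=\{\gamma\in\Lambda\setminus\Out\mid\dist(\gamma(\R/\Z),\p Q)<\delta\},
\end{align*}
and $\Lambda^a(Q):=\Lambda^a\setminus\Out$. Singular homology is taken with integer coefficients. We use the following result, which holds on every compact Riemannian manifold with boundary.

\begin{Thm}[{Irie \cite[Theorem 1.2(ii)]{Ir2}}]\label{thm:irie}
Let $0<a<b$ and $j\geq0$. If
\[
\varprojlim_{\delta\to0}H_j\big(\Lambda^b(Q)\cup\Lambda_\delta(Q),\,\Lambda^a(Q)\cup\Lambda_\delta(Q)\big)\neq0,
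\]
then $(Q,\rho^2|dq|^2)$ has a periodic billiard trajectory with at most $j$ bounce points and Riemannian length in $[a,b]$.
\end{Thm}

We identify points of $\R^N$ with constant loops. By an \emph{$L$-filling} we mean an integral singular $(N+1)$-chain $C$ in $\{\len\leq L\}\subset\Lambda$ with $\p C=Z+Z'$, where $Z'$ is a chain in $\Out$ and $Z$ is a relative cycle of $(\R^N,\R^N\setminus Q)$ whose class in $H_N(\R^N,\R^N\setminus\{q_0\})\cong\Z$ is non-zero. This class need not be a generator. That freedom will allow us to average over different ways of visiting a set of points.

\begin{Lemma}\label{lem:filling}
Let $L\geq d_0$ and $b>ML$. If there is an $L$-filling, then $(Q,\rho^2|dq|^2)$ has a periodic billiard trajectory with at most $N+1$ bounce points and Riemannian length in $[m_0d_0,b]$.
\end{Lemma}

\begin{proof}
Put $a:=m_0d_0<b$ and choose $\eps>0$ with $M(L+\eps)<b$. We first make a standard reparametrization:
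\[
\Theta\gamma:=\gamma\circ\phi_\gamma^{-1},\qquad\phi_\gamma(t):=\frac1{\len(\gamma)+\eps}\int_0^t(|\gamma'|+\eps)\,ds.
\]
The loop $\Theta\gamma$ has the same image as $\gamma$ and speed at most $\len(\gamma)+\eps$. The map $\Theta:\Lambda\to\Lambda$ is continuous. Indeed, if $\gamma_i\to\gamma$ in $H^1$, then $\Theta\gamma_i\to\Theta\gamma$ uniformly, hence weakly in $H^1$, and
\[
\int_0^1|(\Theta\gamma)'|^2dt=(\len(\gamma)+\eps)\int_0^1\frac{|\gamma'|^2}{|\gamma'|+\eps}\,dt
\]
depends continuously on $\gamma$. Applying $\Theta$, we may assume that the filling $C$ lies in $\Lambda^b$.

The set $\Out_\delta:=\Out\cup\Lambda_\delta(Q)$ is open in $\Lambda$ and contains the closure of $\Out$. Excising $\Out$ identifies the groups of Theorem~\ref{thm:irie}, naturally in $\delta$, with $H_j(\Lambda^b\cup\Out_\delta,\Lambda^a\cup\Out_\delta)$. So $C$ defines an element of the inverse limit for $j=N+1$. The connecting homomorphism of the triple sends $[C]$ to
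\[
[Z]\in H_N(\Lambda^a\cup\Out_\delta,\Out_\delta)\cong H_N(\Lambda^a,\Lambda^a\cap\Out_\delta),
\]
where the isomorphism holds because both sets are open. A loop in $\Lambda^a$ has Riemannian length less than $m_0d_0$, so it stays in $B_0$ if it starts at $q_0$. Hence, for $\delta<\dist(B_0,\p Q)$, the evaluation $\gamma\mapsto\gamma(0)$ maps the last pair to $(\R^N,\R^N\setminus\{q_0\})$. It sends $[Z]$ to a non-zero class. Thus $[C]\neq0$, and Theorem~\ref{thm:irie} applies.
\end{proof}

Our fillings will be built from closed polygons through $N+1$ points outside $Q$ that lie in a ball of radius about $r(Q)$. Bounding each side by the diameter of the ball gives the constant $2(N+1)$. The average side is shorter. If $p_0,\dots,p_k$ lie in a ball with center $o$ and radius $R$, then
\[
\sum_{i<j}|p_i-p_j|^2=(k+1)\sum_i|p_i-o|^2-\Big|\sum_i(p_i-o)\Big|^2\leq(k+1)^2R^2,
\]
and by the Cauchy-Schwarz inequality
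\begin{equation}\label{e:mean}
\binom{k+1}2^{-1}\sum_{i<j}|p_i-p_j|\leq R\sqrt{2+\tfrac2k}.
\end{equation}
So the points can be visited in a favorable order. The difficulty is that the orders chosen for neighboring polygons must fit together. The next lemma achieves this with rational coefficients.

Let $T$ be a finite $N$-dimensional simplicial complex whose vertices are colored by $0,\dots,N$ so that adjacent vertices have different colors. A \emph{word} is a sequence $\omega=v_0\dots v_k$ of vertices of one simplex, with repetitions allowed. The words are a basis of the rational ordered chain complex $W_*(T)$, with differential
\[
\p(v_0\dots v_k)=\sum_i(-1)^i\,v_0\dots\widehat{v_i}\dots v_k.
\]
Let $C_*(T)$ be the rational oriented chain complex. The standard chain equivalence $\pi:W_*(T)\to C_*(T)$ sends $v_0\dots v_k$ to $[v_0,\dots,v_k]$, which is zero if a letter is repeated. Given a map $p$ from the vertices to $\R^N$, the \emph{perimeter} of a word is the length of the closed polygon $p(v_0),\dots,p(v_k),p(v_0)$.

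\begin{Lemma}\label{lem:words}
Suppose that $p$ maps the vertices of each simplex into some ball of radius $R$. Then there is a chain map $s:C_*(T)\to W_*(T)$ with $\pi\circ s=\mathrm{id}$ such that $s(\sigma)$ involves only vertices of $\sigma$ for every simplex $\sigma$, and only words of perimeter at most $\kappa_NR$ if $\dim\sigma=N$.
\end{Lemma}

\begin{proof}
\emph{The case $N\leq2$.} Orient each simplex by increasing color and map it to the corresponding word. By \eqref{e:mean} the perimeter is at most $\lambda_NR$.

\smallskip
\emph{The case $N=3$.} In low degrees we antisymmetrize:
\[
s[a]=a,\qquad s[a,b]=\tfrac12(ab-ba),\qquad s[a,b,c]=\tfrac16(abc+bca+cab-cba-acb-bac).
\]
These formulas commute with $\p$. Each edge of a tetrahedron belongs to two of the three quadrilaterals through its vertices. By \eqref{e:mean} we can therefore name the vertices so that $abcd$ has perimeter at most $\lambda_3R$. The eight words of
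\[
Y:=\tfrac18(abcd-bcda+cdab-dabc+dcba-adcb+badc-cbad)
\]
all have this same perimeter, and $\pi Y=[a,b,c,d]$. The terms of $\p Y$ without the letter $d$ add up to $-\frac18(2\,abc+bca+cab-2\,cba-acb-bac)$. Hence the terms of $\p Y-s\p[a,b,c,d]$ without $d$ add up to
\begin{equation}\label{e:defect}
-\tfrac1{24}(2\,abc-bca-cab-2\,cba+acb+bac).
\end{equation}
Put $U(abc):=cabc-abca+cbac-acba$. From
\begin{align*}
\p(cabc)&=abc-cbc+cac-cab,&\p(abca)&=bca-aca+aba-abc,\\
\p(cbac)&=bac-cac+cbc-cba,&\p(acba)&=cba-aba+aca-acb
\end{align*}
we see that \eqref{e:defect} equals $-\frac1{24}\p U(abc)$. The cyclic permutation $a\mapsto b\mapsto c\mapsto d\mapsto a$ changes the sign of both $Y$ and $[a,b,c,d]$, which takes care of the other three faces. So
\[
s[a,b,c,d]:=Y+\tfrac1{24}\big(U(abc)-U(bcd)+U(cda)-U(dab)\big)
\]
satisfies $\p s=s\p$. Each added word begins and ends with the same letter. It is therefore killed by $\pi$, and its perimeter is that of a triangle, which is at most $3\sqrt3R<\lambda_3R$.

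\smallskip
\emph{The case $N\geq4$.} Split the colors into $\lfloor\frac{N+1}3\rfloor$ blocks of three and at most two blocks of one, and order the blocks. Augment both complexes by the empty simplex and the empty word. On simplices whose colors lie in one block, set
\[
s(\emptyset)=\emptyset,\qquad s[a]=a,\qquad s[a,b]=\tfrac12(ab-ba),\qquad s[a,b,c]=\tfrac12(abc-cba),
\]
where the vertices of each triangle are named so that $|p(a)-p(c)|$ is a largest of the three distances. Whichever vertex is placed in the middle,
\[
\p s[a,b,c]=\tfrac12(bc-ac+ab-ba+ca-cb)=s\p[a,b,c].
\]
An arbitrary simplex is a join $\sigma=\sigma_1*\dots*\sigma_m$ of possibly empty faces, one for each block. Define $s(\sigma)$ as the concatenation $s(\sigma_1)\cdots s(\sigma_m)$. The differential obeys the same Leibniz rule for joins and for concatenations, so $s$ is a chain map, and $\pi\circ s=\mathrm{id}$.

If $\dim\sigma=N$, the polygon of each word in $s(\sigma)$ has $N+1$ sides of length at most $2R$. The two sides within a block of three are the two shortest sides of a triangle. By \eqref{e:mean} their total length is at most $2\sqrt3R$. Each such block thus saves $(4-2\sqrt3)R$, and the perimeter is at most $\kappa_NR$.
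\end{proof}

The passage from words to loops in the next proof is modelled on the description of free loop spaces by cyclic sets, see \cite{Jo}.

\begin{Prop}\label{prop:filling}
For every $L>\ell(Q)$ there is an $L$-filling.
\end{Prop}

\begin{proof}
Let $K$ be a closed cube containing $Q$ in its interior.

Suppose first that $L>2w(Q)$, and let $e$ be a unit normal of a thinnest slab containing $Q$. For $(x,u)\in K\times[0,1]$ consider the loop $\theta\mapsto x+uL\dist(\theta,\Z)\,e$. It has length $uL$, it is the constant loop $x$ for $u=0$, and it lies in $\Out$ if $u=1$ or $x\in\p K$. The image of a fundamental chain of $K\times[0,1]$ is an $L$-filling.

Now suppose that $L>\kappa_Nr(Q)$. Choose $\eps>0$ such that $R:=r(Q)+2\eps$ satisfies $\kappa_NR\leq L$. Take a triangulation of $K$ by simplices of diameter less than $\eps$. Let $T$ be its barycentric subdivision, and color the barycenter of a face by the dimension of that face. For each vertex $v$ choose $p(v)\notin Q$ with $|p(v)-v|<r(Q)+\eps$, taking $p(v)=v$ on $\p K$. Then Lemma~\ref{lem:words} applies. Let $[K]\in C_N(T)$ be the fundamental chain, and let $z:=m\,s[K]$, where the integer $m>0$ clears all denominators.

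Consider a word $\omega=v_0\dots v_k$ with $k\leq N$ and a point $t=(t_0,\dots,t_k)$ of the standard simplex $\Delta^k$. Let $\chi_t$ be the $1$-periodic step function which, starting at time $0$, takes the values $p(v_0),\dots,p(v_k)$ on consecutive intervals of lengths $t_0,\dots,t_k$. Define a loop by
\[
\Gamma_\omega(t)(\theta):=(N+1)\int_0^{1/(N+1)}\chi_t(\theta+\xi)\,d\xi.
\]
It has the following properties.
\begin{itemize}
\item Its derivative $(N+1)\big(\chi_t(\cdot+\frac1{N+1})-\chi_t\big)$ depends continuously on $t$ in $L^2$. So $\Gamma_\omega$ is a singular simplex in $\Lambda$. Its $i$-th face is the simplex of the word with the $i$-th letter deleted.
\item Its length is at most the total variation of $\chi_t$ on $\R/\Z$, and hence at most the perimeter of $\omega$.
\item Some $t_i$ is at least $\frac1{N+1}$. So the loop passes through $p(v_i)$ and belongs to $\Out$.
\end{itemize}
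Let $\iota_\omega(t):=\sum t_iv_i$. The homotopies $(1-u)\iota_\omega+u\Gamma_\omega$, $u\in[0,1]$, are compatible with faces and consist of loops no longer than the perimeter of $\omega$. They give a prism operator $P$ with $\p P+P\p=\Gamma-\iota$. The chain $C:=-Pz$ lies in $\{\len\leq L\}$, and
\[
\p C=\iota z-\Gamma z+P\p z.
\]
The chain $\Gamma z$ lies in $\Out$. So does $P\p z$: the words of $\p z=m\,s\p[K]$ span simplices of $\p K$, where $p(v)=v$, and the corresponding loops stay in these simplices. Finally $\pi z=m[K]$, so $\iota z$ represents $m$ times the fundamental class of $(K,\p K)$. Hence $C$ is an $L$-filling.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem~\ref{thm:main}}]
Since $B_0\subset Q_n\subset D_E$, we have $d_0\leq\ell(Q_n)\leq\ell(D_E)$. Apply Proposition~\ref{prop:filling} and Lemma~\ref{lem:filling} with $L=\ell(D_E)+\frac1n$. They give a periodic billiard trajectory of the Jacobi metric on $Q_n$ with at most $N+1$ bounce points and length between $m_0d_0$ and $M(\ell(D_E)+\frac2n)$. Proposition~\ref{prop:limit} then yields the required orbit, with $\A(\gamma)\leq M\ell(D_E)$. If $E>\max V$, then $D_E=\Omega$ and $\A(\gamma)\geq2(E-\max V)\tau$, which gives \eqref{e:period}.
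\end{proof}

\begin{Rmk}\label{rmk:period}
If $V$ is $C^2$, the period can be bounded explicitly at every regular energy. Between bounces we have $\frac d{dt}\langle\nabla V(\gamma),\gamma'\rangle=\nabla^2V(\gamma)[\gamma',\gamma']-|\nabla V(\gamma)|^2$, and each jump of $\gamma'$ has size at most $2M$. Integrating over one period and adding $\A(\gamma)=\int_0^\tau2(E-V(\gamma))\,dt$ gives
\[
\tau\leq\frac{(1+\|\nabla^2V\|_\infty)\,M\ell(D_E)+2(N+1)M\|\nabla V\|_\infty}{\min\big\{2(E-V(q))+|\nabla V(q)|^2\ \big|\ q\in\overline\Omega,\ V(q)\leq E\big\}}.
\]
\end{Rmk}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We divide $\R^N$ into $N+1$ congruent cones, thicken the walls between them with a thickness that decreases away from the origin, and bend the result slightly. The decreasing thickness forces every periodic trajectory to visit all the cones. The bending prevents it from travelling far between two bounces.

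Let $e_0,\dots,e_N$ be unit vectors with $\langle e_i,e_j\rangle=-\frac1N$ for $i\neq j$, and put $x_i(y):=\langle y,e_i\rangle$. Then $\sum_ix_i=0$. Let $x_{(1)}\geq x_{(2)}$ be the two largest of the numbers $x_i$, counted with multiplicity, and let $g:=x_{(1)}-x_{(2)}$. We say that the index $k$ \emph{leads} at $y$ if $x_k(y)=x_{(1)}(y)$. The convex hull of the $e_i$ contains the ball of radius $\frac1N$ about the origin, so $x_{(1)}(y)\geq|y|/N$. For $0<\eps\leq\frac14$ set
\begin{equation}\label{e:G}
G:=x_{(1)}-(1-\eps)x_{(2)}=(1-\eps)g+\eps x_{(1)}.
\end{equation}
This function is continuous, piecewise linear and positively homogeneous. Almost everywhere
\begin{equation}\label{e:gradG}
\nabla G=e_i-(1-\eps)e_j,\qquad\text{where $i$ leads and $j\neq i$.}
\end{equation}
In particular $|\nabla G|\leq2$. Let $\widetilde G$ be the convolution of $G$ with a smooth probability density supported in the ball of radius $\eps^2$ about the origin, so that $|\widetilde G-G|\leq2\eps^2$. Define $\Omega_0:=\{\widetilde G<\eps\}$. By \eqref{e:G},
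\begin{equation}\label{e:thin}
|y|\leq2N\quad\text{and}\quad g(y)\leq\eps(1+4\eps)\leq2\eps\qquad\text{whenever }\widetilde G(y)\leq\eps.
\end{equation}

\begin{Lemma}\label{lem:straight}
The set $\overline\Omega_0$ is a smooth closed ball, and $\nabla\widetilde G$ is an outer normal along its boundary. If $y\in\p\Omega_0$ and $k$ leads at no point within distance $\eps^2$ of $y$, then
\[
\langle\nabla\widetilde G(y),\,y+2Ne_k\rangle<0.
\]
\end{Lemma}

\begin{proof}
Almost everywhere $\langle\nabla G(y'),y'\rangle=G(y')$. Averaging over $|y'-y|\leq\eps^2$ gives
\[
\big|\langle\nabla\widetilde G(y),y\rangle-\widetilde G(y)\big|\leq2\eps^2.
\]
So the radial derivative of $\widetilde G$ is positive on $\{\widetilde G=\eps\}$. Since $\widetilde G(0)<\eps$ and $\Omega_0$ is bounded, each ray from the origin meets this level exactly once, and transversally. This proves the first claim.

If $k$ does not lead at $y'$, then \eqref{e:gradG} gives $\langle\nabla G(y'),e_k\rangle\leq-\frac1N+\frac{1-\eps}N=-\frac\eps N$. Averaging again, we get $\langle\nabla\widetilde G(y),y+2Ne_k\rangle\leq\eps+2\eps^2-2\eps<0$.
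\end{proof}

We now bend $\Omega_0$. Fix a unit vector $u$ with $\langle u,e_i-e_j\rangle\neq0$ for all $i\neq j$. For $0<\beta<\frac13$ define, on the ball $B:=\{|q|\leq3N\}$,
\[
\Psi(q):=q+\frac\beta{6N}|q|^2u,\qquad X_k(q):=D\Psi(q)^{-1}\big(\Psi(q)+2Ne_k\big).
\]
Since $\|D\Psi-\mathrm{id}\|\leq\beta$, the map $\Psi$ is an embedding with
\begin{equation}\label{e:lipschitz}
(1-\beta)|q-q'|\leq|\Psi(q)-\Psi(q')|\leq(1+\beta)|q-q'|,
\end{equation}
and the interior of its image contains $\{|y|\leq2N\}$. As $\beta\to0$, the vector field $X_k$ converges in $C^1(B)$ to $q\mapsto q+2Ne_k$. We can therefore fix $\beta$, independently of $\eps$, so small that $\frac{1-\beta}{1+\beta}\lambda_N>\lambda_N-\eta$ and
\begin{equation}\label{e:monotone}
\langle X_k(q')-X_k(q),\,q'-q\rangle>0\qquad\text{for all $k$ and all $q\neq q'$ in $B$.}
\end{equation}
Our domain is $\Omega:=\Psi^{-1}(\Omega_0)$, for a sufficiently small $\eps$.

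\begin{Lemma}\label{lem:size}
Every segment contained in $\overline\Omega$ has length at most $C\sqrt\eps$, with $C$ independent of $\eps$. Moreover
\begin{equation}\label{e:inradius}
r(\Omega)\leq\frac N{N+1}\cdot\frac{\eps(1+4\eps)}{1-\beta}.
\end{equation}
\end{Lemma}

\begin{proof}
Parametrize the segment by arc length. Along it each function $\langle\Psi,e_i-e_j\rangle$ with $i\neq j$ is a quadratic polynomial with leading coefficient $\alpha_{ij}=\frac\beta{6N}\langle u,e_i-e_j\rangle\neq0$. Such a polynomial has absolute value at most $2\eps$ on a set of measure at most $4\sqrt{\eps/|\alpha_{ij}|}$. By \eqref{e:thin} these finitely many sets cover the segment, which proves the first claim.

Suppose that $\Omega_0$ contains a closed ball with center $y$ and radius $R$, and that $i$ leads at $y$. Then $g(y+Re_i)\geq(1+\frac1N)R$, so \eqref{e:thin} gives $r(\Omega_0)\leq\frac N{N+1}\eps(1+4\eps)$. By \eqref{e:lipschitz} we have $(1-\beta)r(\Omega)\leq r(\Omega_0)$.
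\end{proof}

The next lemma comes from a discrete form of the virial identity.

\begin{Lemma}\label{lem:visit}
For each index $k$, every periodic billiard trajectory in $\Omega$ has a bounce point $q$ such that $k$ leads at some point within distance $\eps^2$ of $\Psi(q)$.
\end{Lemma}

\begin{proof}
Let $p_l$, $l\in\Z/m\Z$, be the consecutive bounce points, and let $v_l$ be the unit vector pointing from $p_l$ to $p_{l+1}$. The law of reflection says that $v_{l-1}-v_l=\mu_l\,\nu(p_l)$ with $\mu_l>0$. Summing by parts and using \eqref{e:monotone},
\[
\sum_l\mu_l\langle X_k(p_l),\nu(p_l)\rangle=\sum_l\langle X_k(p_{l+1})-X_k(p_l),v_l\rangle>0.
\]
So $\langle X_k(q),\nu(q)\rangle>0$ at some bounce point $q$. Let $y=\Psi(q)$. The normal $\nu(q)$ is a positive multiple of $D\Psi(q)^T\nabla\widetilde G(y)$, and hence $\langle\nabla\widetilde G(y),y+2Ne_k\rangle>0$. Now apply Lemma~\ref{lem:straight}.
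\end{proof}

\begin{proof}[\textsc{Proof of Theorem~\ref{thm:sharp}}]
Let $\gamma$ be a periodic billiard trajectory in $\Omega$. All smallness conditions on $\eps$ below are independent of $\gamma$.

Suppose first that the image of $\gamma$ has diameter greater than $\eps^{1/4}$. By \eqref{e:inradius} its length exceeds $\lambda_Nr(\Omega)$ for small $\eps$. If $\gamma$ has $m$ distinct bounce points, then any two of them are joined by a chain of at most $m-1$ of its segments. Lemma~\ref{lem:size} gives $\eps^{1/4}<(m-1)C\sqrt\eps$, so $m\geq N+1$ for small $\eps$.

Now suppose that the diameter is at most $\eps^{1/4}$. For $k=0,\dots,N$ let $q_k$ be a bounce point given by Lemma~\ref{lem:visit}, and let $y_k:=\Psi(q_k)$. The function $x_{(1)}-x_k$ is $2$-Lipschitz, so
\begin{equation}\label{e:almost}
x_{(1)}(y_k)-x_k(y_k)\leq2\eps^2.
\end{equation}
Since $|y_j-y_k|\leq2\eps^{1/4}$, it follows that $x_{(1)}(y_j)-x_k(y_j)\leq5\eps^{1/4}$ for all $j$ and $k$. Averaging over $k$ gives $x_{(1)}(y_j)\leq5\eps^{1/4}$. On the other hand $G(y_j)\geq\eps-2\eps^2$, because $y_j\in\p\Omega_0$. From \eqref{e:G} we conclude that
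\[
g(y_j)\geq\eps(1-7\eps^{1/4})>2\eps^2
\]
for all $j$, if $\eps$ is small. Comparing with \eqref{e:almost}, we see that $k$ is the only index that leads at $y_k$. In particular the bounce points $q_0,\dots,q_N$ are distinct. Moreover, for $j\neq k$,
\[
\langle y_k-y_j,e_k-e_j\rangle\geq g(y_k)+g(y_j)\geq2\eps(1-7\eps^{1/4}).
\]
We have $|e_k-e_j|=\sqrt{2+2/N}$, so \eqref{e:lipschitz} and \eqref{e:inradius} yield
\[
\frac{|q_k-q_j|}{r(\Omega)}\geq\sqrt{2+\tfrac2N}\cdot\frac{1-\beta}{1+\beta}\cdot\frac{1-7\eps^{1/4}}{1+4\eps}.
\]
The length of $\gamma$ is at least $(N+1)\min_{j\neq k}|q_k-q_j|$. By the choice of $\beta$, this is at least $(\lambda_N-\eta)r(\Omega)$ for small $\eps$.
\end{proof}

\begin{proof}[\textsc{Proof of Corollary~\ref{cor:main}}]
Theorem~\ref{thm:main} with $V\equiv0$ and $E=\frac12$ gives $c_N\leq\kappa_N$, and Theorem~\ref{thm:sharp} gives $c_N\geq\lambda_N$. The two bounds agree for $N=2,3$. For $N\geq4$ we have $\kappa_N\leq1.822(N+1)+0.36$ and $\lambda_N\geq\sqrt2\,(N+\frac32)$, whence $\kappa_N<1.29\,\lambda_N$.
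\end{proof}

\end{document}
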